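# Approximating Block Crossings in Storyline Visualizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a storyline visualization, characters are drawn as $x$-monotone curves, and the participants of each meeting must be consecutive when it takes place. We study the problem of minimizing the number of block crossings. For meetings of size at most $d$, each occurring at most $c$ times, van Dijk et al. (GD 2016) gave an $O(cd^4)$-approximation.

We improve the factor to $O(\sqrt c\,d^{3/2})$. Under the Unique Games Conjecture, we prove a lower bound of $\Omega(\sqrt c\,d)$, so the dependence on $c$ is optimal. For $n$ meetings with arbitrary repetitions, we obtain an $O(d\sqrt{\log n})$-approximation and show that, for fixed $d$, the problem is as hard to approximate as Min UnCut.

## 1 Introduction

A storyline visualization shows who meets whom in the course of a story. Time runs from left to right, each character is a curve, and the curves of the participants of a meeting are bundled while it lasts. Between meetings, the curves have to be reordered. A reader perceives two bundles that pass through each other as a single event, called a *block crossing*, so it is natural to minimize the number of these events.

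One block crossing can move a long sequence of curves, but reversing that sequence takes many. This paper separates two decisions: which characters are neighbors, and in which direction each sequence of neighbors is drawn. The first turns out to be a caching problem and the second a cut problem.

**Previous Work.** Kostitsyna et al. [2] began the theoretical study of pairwise crossings in storylines, and Gronemann et al. [3] minimized them exactly by way of a maximum-cut formulation. Block crossings come from metro maps [4]. Van Dijk et al. [1] introduced them to storylines and proved NP-hardness and fixed-parameter tractability.

The main result of [1] is an approximation with factor $3(d^2-1)d^2/2$ for meetings of size at most $d$ that are never repeated. If a group may meet $c$ times, the factor is multiplied by $c$. Their algorithm computes one permutation by approximate hyperedge deletion and returns to it after every meeting that it does not support.

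Later work concerns exact SAT-based methods [5], storylines with a protagonist [6], and extension problems [7]. We are not aware of a better approximation for general $d$, or of a nontrivial guarantee for unbounded repetitions.

**Problem Definition.** We use the model of [1]. A storyline consists of a set $C$ of $k$ characters and a sequence $m_1,\dots,m_n$ of meetings, each a subset of $C$ with at least two elements. A permutation of $C$ *supports* a set if the set is an interval of the permutation. A *block crossing* turns a permutation $A_1A_2A_3A_4$ into $A_1A_3A_2A_4$, where the strings $A_1$ and $A_4$ may be empty.

**Problem (Storyline Block Crossing Minimization, SBCM).** Find permutations $\pi_1,\dots,\pi_n$, where $\pi_t$ supports $m_t$, and block crossings that transform each $\pi_t$ into $\pi_{t+1}$. Minimize the total number of block crossings.

We denote the minimum by $\mathrm{OPT}$. In $d$-SBCM, all meetings have size at most $d$. An instance has *multiplicity* $c$ if no set occurs more than $c$ times as a meeting.

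**Our Results.** Our main result is a randomized $O(\sqrt c\,d^{3/2})$-approximation for $d$-SBCM with multiplicity $c$; see Sect. 4. The same section gives an $O(d\sqrt{\log n})$-approximation for arbitrary multiplicity. Both algorithms rest on a constant-factor approximation for a caching problem on linear forests, which we develop in Sect. 5. Lower bounds are in Sect. 3; in the table, they assume the Unique Games Conjecture (UGC).

| Repetitions | Factor in [1] | New factor | Lower bound |
|---|---|---|---|
| none | $O(d^4)$ | $O(d^{3/2})$ | $\Omega(d)$ |
| multiplicity $c$ | $O(cd^4)$ | $O(\sqrt c\,d^{3/2})$ | $\Omega(\sqrt c\,d)$ |
| arbitrary | none | $O(d\sqrt{\log n})$ | every constant, even for $d=2$ |

All hidden constants are absolute. They are large, so the explicit factors of [1] remain smaller when $d$ and $c$ are small. For bounded multiplicity, a gap of $\sqrt d$ between our bounds is left open; see the appendix.

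## 2 Preliminaries

A family of sets is *interval* if one permutation supports all of its members. Such a permutation can be found in polynomial time if it exists [8]. Our algorithms may therefore assume that $\mathrm{OPT}\ge1$. The guarantees of randomized algorithms hold with constant probability, which repetition amplifies.

**Joins.** For the analysis, fix an optimal solution $\sigma_1,\dots,\sigma_n$, and let $\sigma_0=\sigma_1$. A *join of time $s$* is a pair of characters that are adjacent in $\sigma_{s+1}$ but not in $\sigma_s$. Joins of different times count as different. A block crossing creates at most three new ordered pairs of consecutive characters [9], so there are at most $3\,\mathrm{OPT}$ joins. A join of time $s$ *hits* $m_j$ if $j>s$ and both of its characters belong to $m_j$.

**Observation 1.** *If $t<j$ and $\sigma_t$ does not support $m_j$, then $m_j$ is hit by a join of time $s$ with $t\le s<j$.*

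Indeed, some pair in $m_j$ is adjacent in $\sigma_j$ but not in $\sigma_t$. The next lemma adapts the counting argument of [1].

**Lemma 2.** *Let $\Pi$ be a set of pairs of characters. In an instance of $d$-SBCM with multiplicity $c$, at most $c\binom d2(|\Pi|+3\,\mathrm{OPT})$ meetings contain a pair of $\Pi$.*

*Proof.* In any permutation, a given pair lies in at most $\sum_{i=2}^d(i-1)=\binom d2$ intervals of size at most $d$. This bounds the meetings in question that $\sigma_1$ supports by $c\binom d2|\Pi|$.

For any other meeting $m_j$, take the largest $s<j$ such that $\sigma_s$ does not support $m_j$. Then $m_j$ is an interval of $\sigma_{s+1}$ that contains a join of time $s$. Each join accounts for at most $c\binom d2$ such meetings. ∎

**Signed Graphs.** In a *signed graph*, each edge is positive or negative; parallel edges are allowed. A *labeling* assigns $+1$ or $-1$ to each vertex. It *violates* a positive edge whose ends have different labels and a negative edge whose ends have equal labels. Let $\mu(G)$ be the minimum number, or weight, of violated edges. Finding an optimal labeling is the problem Min UnCut. We call $G$ *balanced* if $\mu(G)=0$. We use four known results.

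**(A)** Min UnCut on signed graphs with $n$ vertices has a randomized polynomial-time $O(\sqrt{\log n})$-approximation [10].

**(B)** For a signed graph $G$ of total weight $W$, the algorithm of Goemans and Williamson [11] violates expected weight at most $\sqrt{W\mu(G)}+1$.

To see this, recall that their relaxation assigns angles $\theta_e\in[0,\pi]$ to the edges with $\sum_e w_e\sin^2(\theta_e/2)\le\mu(G)$. Rounding violates $e$ with probability $\theta_e/\pi\le\sin(\theta_e/2)$. Now apply Cauchy–Schwarz; the term $1$ absorbs numerical error.

**(C)** There is a constant $q$ with the following property [12–14]. Given a planar graph and a set $K$ of terminals, one can compute in randomized polynomial time a weighted graph on $K$ such that, for every $A\subseteq K$, the edges between $A$ and $K\setminus A$ have total weight between $\operatorname{cut}(A)$ and $q\cdot\operatorname{cut}(A)$. Here, $\operatorname{cut}(A)$ is the minimum number of edges separating $A$ from $K\setminus A$ in the planar graph.

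**(D)** Assume the UGC [15]. There is a constant $\gamma>0$ such that, for every sufficiently small $\varepsilon>0$, it is NP-hard to distinguish signed graphs $X=(V,E)$ with $\mu(X)\le\varepsilon|E|$ from those with $\mu(X)\ge\gamma\sqrt\varepsilon\,|E|$ [16, 17].

In Min UnCut and in (D), we may assume that the graph is loopless and has maximum degree at most an absolute constant $\Delta$. Following [18], replace each vertex by one copy per incident edge end, and connect the copies by a bounded-degree graph of positive edges with edge expansion at least $1$. Giving all copies their majority label never increases the number of violations. Hence $\mu$ is unchanged, while $|E|$ grows by a constant factor.

## 3 Hardness of Approximation

We represent each vertex of a signed graph by a string that is expensive to reverse. As in the NP-hardness proofs of [1], repeated meetings enforce an order, and enlarged meetings take the place of repetitions.

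**Lemma 3.** *Let $X=(V,E)$ be a loopless signed graph of maximum degree at most $\Delta$. Let $d\ge2$ and $w\ge1$ be integers, and let $p=\lfloor(d-2)/4\rfloor$. In time polynomial in $|X|$, $d$ and $w$, one can construct an instance of $d$-SBCM with multiplicity $\lceil\Delta w/(p+1)^2\rceil$ such that*

1. *$\mathrm{OPT}\le|E|+2w\,\mu(X)$, and*
2. *a solution with $b$ block crossings yields a labeling of $X$ that violates at most $(3\Delta+1)b/w$ edges.*

*Proof.* For each vertex $v$, create a string $P_v$ of $w+1$ *segments*, each with $2p+1$ characters. The middle character of a segment is its *anchor*. For an edge $e=uv$, let $P_e=P_uP_v$ if $e$ is positive and $P_e=P_u\overline{P_v}$ if $e$ is negative, where the bar denotes reversal.

A *link* of $e$ is a pair of consecutive segments of $P_e$. A *version* of the link is an interval of $P_e$ that lies within these segments and contains both anchors. There are $(p+1)^2$ versions, each of size at most $4p+2\le d$. A *round* of $e$ consists of one meeting for each link of $e$. The storyline has $w$ consecutive rounds for each edge in turn.

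A pair of segments is a link of at most $\Delta$ edges, always with the same versions. We use these versions cyclically. Different links have different pairs of anchors, so the multiplicity is as claimed.

For (1), take an optimal labeling. Keep each $P_v$ contiguous, drawn forward if $v$ has label $+1$ and backward otherwise. For a satisfied edge $e$, at most one block crossing produces $P_e$ or its reverse, and this supports all rounds of $e$. For a violated edge, only one meeting per round involves both strings. It consists of two intervals, which we unite by one block crossing that we undo afterwards.

For (2), call an edge *quiet* if one of its rounds contains no block crossing. At most $b/w$ edges are not quiet. Now erase all characters except the anchors. Every block crossing then remains a block crossing or disappears.

In a crossing-free round of $e=uv$, the anchors of $P_e$ are consecutive and appear in order or in reverse. The directions of $P_u$ and $P_v$ in this round give labels for $u$ and $v$ that satisfy $e$. Call a vertex *torn* if its quiet edges give it both labels. For each torn vertex, $w$ ordered pairs of its anchors must become consecutive. Thus at most $3b/w$ vertices are torn.

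Give each untorn vertex the label it received, if any, and label the other vertices arbitrarily. Every violated edge is not quiet or is incident to a torn vertex. ∎

**Theorem 4.**

1. *An $\alpha$-approximation for 2-SBCM with arbitrary multiplicity yields an $O(\alpha)$-approximation for Min UnCut.*
2. *Assume the UGC. There is a constant $\beta>0$ such that, for all fixed $d$ and $c$ with $\beta d\sqrt c\ge1$, it is NP-hard to approximate $d$-SBCM with multiplicity $c$ within a factor of $\beta d\sqrt c$.*

*Proof.* For (1), we may assume $\mu(X)\ge1$, since balance is easy to test. Apply Lemma 3 with $d=2$ and $w=|E|$. Then $\mathrm{OPT}\le3w\mu(X)$, so an $\alpha$-approximation yields a labeling with at most $3(3\Delta+1)\alpha\mu(X)$ violations.

For (2), let $w=\lfloor c(p+1)^2/\Delta\rfloor$, so that the multiplicity is at most $c$. We have $p+1\ge d/8$. By choosing $\beta$ small, we may assume that $cd^2$ is large, and then $w=\Omega(cd^2)$. Apply (D) with $\varepsilon=1/w$. In the first case, $\mathrm{OPT}\le3|E|$. In the second, $\mathrm{OPT}\ge\gamma\sqrt w\,|E|/(3\Delta+1)$. The gap is $\Omega(\sqrt w)=\Omega(d\sqrt c)$. ∎

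By (1) and (D), the UGC rules out a constant factor for 2-SBCM with arbitrary multiplicity, unless $\mathrm P=\mathrm{NP}$. A recent preprint [19] states that Min UnCut is NP-hard to approximate within every constant. Given that result, this consequence does not need the UGC.

## 4 Approximation Algorithm

**Overview.** The algorithm has three steps.

1. Compute a *scaffold*, which says who should be adjacent to whom at each time but ignores directions.
2. Express the choice of directions as a signed graph $G$, and compute a labeling of $G$.
3. Turn the labeling into a sequence of block crossings.

A *linear forest* is a graph on $C$ whose components are paths. A path is *short* if it has at most $d$ vertices. A *scaffold* is a sequence $F_0,\dots,F_\ell$ of linear forests in which $F_0$ is arbitrary and each step is of one of three kinds.

- An *eviction* deletes any set of edges.
- A *load* adds the edges of a short path, some of which may already be present.
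- A *service* leaves the forest unchanged and serves the next meeting, which must induce a path in the forest.

All meetings must be served, in order. We prove the following theorem in Sect. 5.

**Theorem 5.** *For every instance of $d$-SBCM, a scaffold with $R\le144\,\mathrm{OPT}$ loads can be computed in polynomial time.*

**The Signed Graph.** Direct each path of $F_0$ arbitrarily. Evictions and services keep all directions. After a load, direct the component containing the loaded path arbitrarily. A character is *turned* in step $i$ if its component in $F_{i-1}$ has at least one edge and changes direction in this step.

The graph $G$ has a vertex $(v,i)$ for each $v\in C$ and $0\le i\le\ell$, and two kinds of edges.

- A *time edge* connects $(v,i-1)$ and $(v,i)$. It is negative if $v$ is turned in step $i$ and positive otherwise.
- If step $i$ serves a meeting $m$, then a positive *meeting edge* connects $(u,i)$ and $(v,i)$ for each edge $uv$ of $F_i[m]$.

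The maximum degree of $G$ is at most $4$. A label will say whether a character is drawn along or against the direction of its path.

**Bounds and Analysis.** We first compare labelings and storyline solutions in both directions.

**Lemma 6.** *A labeling of $G$ that violates $\nu$ edges can be turned into a solution with at most $2\nu+dR$ block crossings.*

*Proof.* Obtain $D_i$ from the directed forest $F_i$ by using the labels of the vertices $(v,i)$. Keep an arc if both ends have label $+1$, reverse it if both have label $-1$, and delete it otherwise. Then $D_i$ is a disjoint union of directed paths.

Consider an edge of both $F_{i-1}$ and $F_i$. Its ends are both turned in step $i$ or both not turned. If neither of their time edges is violated in this step, the edge therefore contributes the same arc, or no arc, to $D_{i-1}$ and $D_i$. Hence
$$\sum_i|D_i\setminus D_{i-1}|\le2\nu_{\rm time}+(d-1)R,$$
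where $\nu_{\rm time}$ is the number of violated time edges.

We maintain a permutation in which $v$ directly follows $u$ for each arc $(u,v)$ of $D_i$. To pass from $D_{i-1}$ to $D_i$, start with $D_{i-1}\cap D_i$ and insert the missing arcs one by one. An inserted arc $(u,v)$ leads from the end of one path to the start of another. Moving the latter path directly behind $u$ takes at most one block crossing and keeps all current paths intact.

A meeting with $j$ violated meeting edges consists of at most $j+1$ intervals of the current permutation. We gather them by at most $j$ block crossings, which we undo after the meeting. Summing both kinds of cost gives the bound. ∎

For the converse, the difficulty is that the optimal solution need not have the same adjacencies as the scaffold. We compare the two only through small sets that are contiguous in both.

**Lemma 7.** *Some labeling of $G$ violates no meeting edge and at most $5dR+12d\,\mathrm{OPT}$ time edges.*

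*Proof.* Let $F$ be a linear forest with directed paths, and let $\sigma$ be a permutation. A *common set* is a nonempty set of at most $d$ characters that induces a path in $F$ and is an interval of $\sigma$. Let $\mathcal U$ be a family of common sets that includes all singletons. Its *clusters* are the vertex sets of its connected components as a hypergraph. Each cluster induces a path in $F$. A cluster is *large* if it has more than $d$ characters.

We claim that each large cluster $B$ has a *sign*: either all pairs in $B$ at distance at least $d$ in $F$ have the same order in $F$ and $\sigma$ (sign $+1$), or all have opposite orders (sign $-1$). This is a form of the uniqueness of proper interval orderings [20]; here is a proof.

List the inclusion-maximal members of $\mathcal U$ in $B$ as $U_1,\dots,U_r$, in the order of $F$. Consecutive ones intersect. The sets $U_{i-1}\setminus U_i$ and $U_{i+1}\setminus U_i$ are nonempty and disjoint, so $U_{i-1}$ and $U_{i+1}$ extend beyond opposite ends of $U_i$ in $\sigma$. Thus $U_1,\dots,U_r$ appear in $\sigma$ in this order or in reverse. If $u$ precedes $v$ in $F$ by at least $d$ steps, then $u\in U_i\setminus U_j$ and $v\in U_j\setminus U_i$ for some $i<j$. So $u$ and $v$ are ordered in $\sigma$ like $U_i$ and $U_j$, which proves the claim.

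Call a labeling of $C$ *faithful* to $\mathcal U$ if it is constant on each cluster and gives each large cluster its sign. A large cluster contains a pair at distance at least $d$, so it has the same sign as any cluster of a bigger family that contains it. This has two consequences.

(i) A faithful labeling stays faithful when sets are removed from $\mathcal U$.

(ii) Suppose that common sets with union $Z$ are added to $\mathcal U$. Then faithfulness can be restored by relabeling only characters within distance $d-1$ of $Z$ in $F$.

For (ii), note that a new cluster that meets $Z$ is a union of old clusters, each of which meets $Z$. The large ones among them already have the right label. The others lie within distance $d-1$ of $Z$.

Now run the scaffold and the optimal solution together, starting with $F_0$ and $\sigma_1$. Just before the service of $m_t$, perform the optimal block crossings from $\sigma_{t-1}$ to $\sigma_t$. We maintain a labeling that is faithful to the family of all common sets.

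- An eviction only removes common sets, so no label changes.
- When a path $Q$ is loaded, we first negate the labels of the turned characters. The labeling is then faithful to the old family with respect to the new directions. Every new common set contains an edge of $Q$. By (ii), we relabel only characters within distance $2(d-1)$ of $Q$. There are at most $5d$ of them.
- Consider a block crossing from $A_1A_2A_3A_4$ to $A_1A_3A_2A_4$. First use (i) to keep only the common sets that lie within a single $A_j$. These remain common, and their large clusters keep their signs. Every other common set of the new permutation contains the last character of $A_1$, $A_2$ or $A_3$. By (ii), we relabel at most $3(4d-3)\le12d$ characters.

Give $(v,i)$ the label that $v$ has after step $i$. A time edge is violated only if its character was relabeled by (ii). Each meeting is a common set when it is served, so no meeting edge is violated. ∎

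These two lemmas suffice for arbitrary multiplicity.

**Theorem 8.** *$d$-SBCM has a randomized polynomial-time $O(d\sqrt{\log n})$-approximation.*

*Proof.* Contract the meeting edges of $G$. Replace the path of time edges between two consecutive meetings of a character by one edge, whose sign is the product of their signs. Discard all other time edges, which can always be satisfied. The result is a signed graph on the $n$ meetings. Its labelings extend to labelings of $G$ with the same number of violations, and its optimum is $O(d\,\mathrm{OPT})$ by Lemma 7 and Theorem 5. Apply (A) and then Lemma 6. ∎

For fixed $d$, Theorem 4 and this reduction show that $d$-SBCM and Min UnCut have the same approximability, up to constant factors and polynomial changes of the instance size.

**Bounded Multiplicity.** To remove the dependence on $n$, we want to use (B). However, the number of edges of $G$ is not bounded in terms of $\mathrm{OPT}$. We therefore show that almost all of $G$ is planar and balanced, and then compress this portion.

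**Lemma 9.** *For multiplicity $c$, one can compute a set $S$ of $O(cd^2\,\mathrm{OPT})$ edges such that $G-S$ is planar and balanced.*

*Proof.* While running the scaffold, we maintain a partition of $C$ into *parts*. Each part is created with a fixed list of its characters and can only lose characters afterwards. A *seam* is an edge of the current forest between different parts. Initially there is one part, whose list is a concatenation of the paths of $F_0$.

When $Q$ is loaded, extend it along its component by $d$ characters at each end, or as far as possible. Then inspect the next $d$ edges beyond each end. If one of them is a seam, extend up to the first such seam without including it. The resulting path $Q'$ has at most $5d$ characters. They leave their parts and form a new part, listed in the order of $Q'$. Only the at most two edges leaving $Q'$ can become new seams.

We claim that no short path ever contains two seams. Evictions preserve this property, so consider a load. If the forest continues on both sides of $Q'$, then $Q'$ has more than $d$ characters. Hence the subpath spanned by two seams of a short path uses no edge of $Q'$, and it existed before the load. By induction, one of the two seams is new and leaves $Q'$, while the other is old. But a new seam arises only if none of the $d$ inspected edges was a seam. This contradiction proves the claim.

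Let $S$ contain, for each load, the time edges of the characters of $Q'$ in that step. Let $S$ also contain all meeting edges that are copies of seams. At most $2R$ pairs are ever seams, and each meeting uses at most one. By Lemma 2 and Theorem 5,
$$|S|\le5dR+c\binom d2(2R+3\,\mathrm{OPT})=O(cd^2\,\mathrm{OPT}).$$

Assign $(v,i)$ to the part containing $v$ after step $i$. No edge of $G-S$ connects different parts. An edge $uv$ of $F_i$ within a part has been in the forest ever since the part was created, because loading it would have moved $u$ and $v$ to a new part. In particular, $u$ and $v$ are consecutive in the list of the part. Placing $(v,i)$ in column $i$, in the row given by the position of $v$ in this list, shows that each part induces a subgraph of a grid. So $G-S$ is planar.

Finally, label the characters of a part with $+1$ when it is created, and negate a label whenever its character is turned later. This satisfies all time edges outside $S$. The ends of an edge within a part have been turned in the same steps, so the meeting edges outside $S$ are satisfied, too. ∎

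The next lemma uses Moitra's idea [21] of solving a cut problem on a graph that contains only the terminals.

**Lemma 10.** *Let $G$ be a signed graph of maximum degree at most $4$, and let $S$ be a given set of edges such that $G-S$ is planar and balanced. In randomized polynomial time, one can find a labeling that violates $O\bigl(\sqrt{|S|\,\mu(G)}+1\bigr)$ edges.*

*Proof.* Take a labeling that satisfies $G-S$, and change the sign of every edge of $G$ whose ends have different labels. This gives an equivalent instance in which all edges of $G-S$ are positive.

Let $K$ be the set of ends of the edges in $S$. Apply (C) to $G-S$ and $K$, and declare the resulting edges positive. Add the edges of $S$ with their signs and weight $1$, and call the result $G'$.

Consider a labeling of $K$, and let $A$ be its set of vertices with label $+1$. Its best extension to $G$ violates exactly $\operatorname{cut}(A)$ edges of $G-S$ and can be found by a minimum cut computation. By (C), the number of edges that this extension violates in $G$ is at most the weight violated in $G'$. Also by (C), $\mu(G')\le q\,\mu(G)$.

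Since $\operatorname{cut}(\{v\})\le4$ for each $v\in K$, the total weight of $G'$ is at most $\frac12\cdot4q|K|+|S|\le(4q+1)|S|$. Apply (B) to $G'$, use Markov's inequality, and extend the labeling to $G$. ∎

By Lemma 7 and Theorem 5, $\mu(G)=O(d\,\mathrm{OPT})$. Lemmas 9 and 10 thus give a labeling with
$$O\Bigl(\sqrt{cd^2\,\mathrm{OPT}\cdot d\,\mathrm{OPT}}\Bigr)=O\bigl(\sqrt c\,d^{3/2}\,\mathrm{OPT}\bigr)$$
violated edges. Lemma 6 doubles this number and adds $dR=O(d\,\mathrm{OPT})$. We have proved our main theorem.

**Theorem 11.** *$d$-SBCM with multiplicity $c$ has a randomized polynomial-time $O(\sqrt c\,d^{3/2})$-approximation. In particular, the factor is $O(d^{3/2})$ if no meeting is repeated.*

**Remark.** The labeling in the proof of Lemma 9 violates only edges of $S$. Passing it directly to Lemma 6 gives a deterministic $O(cd^2)$-approximation that needs neither sparsifiers nor semidefinite programming.

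**Runtime.** The scaffold has $O(n+R)$ steps, and $R=O(\mathrm{OPT})=O(kn)$. All our algorithms thus run in time polynomial in $k$ and $n$, even if $d$ and $c$ are part of the input. We do not match the $O(kn)$ time that [1] achieves for fixed $d$.

## 5 Computing a Scaffold

It remains to prove Theorem 5. We scan the meetings from right to left and forget some of them whenever a local conflict occurs. Going from left to right, we then represent the remembered meetings by paths and cycles. Finally, we open the cycles.

**Locally Interval Families.** We treat edges as sets of size two, and meetings with different indices as different members of a family. A member is *maximal* if no other member properly contains it. Let $N_{\mathcal A}(f)$ be the family of members of $\mathcal A$ that intersect $f$. We call $\mathcal A$ *locally interval* if $N_{\mathcal A}(f)$ is interval for every $f\in\mathcal A$. It suffices to check maximal members, and the property passes to subfamilies.

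Van Dijk et al. [1] found a cyclic structure in hypergraphs without small forbidden subhypergraphs. We need a similar structure that also changes little when the family changes locally. We obtain it by an exchange argument.

**Lemma 12.** *Let $f$ be a maximal member of $\mathcal A$, let $\tau$ be a permutation that supports $N_{\mathcal A}(f)$, and let $P$ be the set of pairs in $f$ that are adjacent in $\tau$.*

1. *If $\mathcal B\subseteq\mathcal A$ is interval and $f\in\mathcal B$, then $\mathcal B\cup P$ is interval.*
2. *If $\mathcal A$ is locally interval, then so is $\mathcal A\cup P$.*

*Proof.* Let $\pi$ support $\mathcal B$. Consider the members of $\mathcal B$ that intersect $f$ without being contained in it. As $f$ is maximal, each of them extends beyond exactly one end of $f$, both in $\pi$ and in $\tau$. In either permutation, two of them use the same end if and only if they share a character outside $f$. After reversing $\tau$ if necessary, each of them therefore uses the same end in $\pi$ as in $\tau$.

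Replace the order of $f$ in $\pi$ by its order in $\tau$. The members just considered remain intervals, and so do those disjoint from $f$. The members inside $f$ and the pairs in $P$ are intervals because they are intervals of $\tau$. This proves (1).

For (2), it suffices to check the maximal members $g$ of $\mathcal A$. If $g$ intersects a pair of $P$, then $f\in N_{\mathcal A}(g)$, and we apply (1) to $\mathcal B=N_{\mathcal A}(g)$. Otherwise, the neighborhood of $g$ does not change. ∎

A graph $H$ on $C$ is a *frame* of $\mathcal A$ if every edge lies in a member of $\mathcal A$, every member induces a path, and $\mathcal A\cup E(H)$ is locally interval. Three edges with a common end do not form an interval family, so the components of a frame are paths and cycles.

**Lemma 13.**

1. *Let $H'$ be a frame of $\mathcal A'$, and let $\mathcal A$ be locally interval. In polynomial time, one can compute a frame $H$ of $\mathcal A$ such that each edge of $H$ that is not in $H'$ lies in some $f\in\mathcal A$ with $N_{\mathcal A}(f)\not\subseteq\mathcal A'$.*
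2. *Let $H$ be a frame of $\mathcal A$, and let $\mathcal B\subseteq\mathcal A$. If every edge of some cycle of $H$ lies in a member of $\mathcal B$, then $\mathcal B$ is not interval.*

*Proof.* For (1), apply Lemma 12(2) to each maximal member $f$ in turn, each time adding the pairs $P$ to the current family.

Start with the members $f$ that satisfy $N_{\mathcal A}(f)\subseteq\mathcal A'$. For these, choose $\tau$ to support $N_{\mathcal A'\cup E(H')}(f)$. Then $P$ is the edge set of the path $H'[f]$. By induction, only edges of $H'$ have been added so far, so $\tau$ does support the current neighborhood of $f$. For the remaining maximal members, choose any $\tau$ that supports the current neighborhood.

Let $H$ consist of all added pairs. Then $\mathcal A\cup E(H)$ is locally interval. For a maximal member $f$, take a permutation that supports the final neighborhood of $f$. It supports all edges of $H[f]$, and these include a path through all of $f$. Hence $H[f]$ is exactly this path, and every member inside $f$ induces a subpath.

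For (2), suppose that $\mathcal B$ is interval. Let $\mathcal B^+$ consist of $\mathcal B$ and all edges of $H$ that lie in its members. This family is locally interval. For each maximal member $f$ of $\mathcal B$ in turn, apply Lemma 12(1) within $\mathcal B^+$. This adds the edges of $H[f]$ to the current interval subfamily. In the end, one permutation supports all edges of a cycle, which is impossible. ∎

**Scanning the Meetings.** Let $\mathcal A_{n+1}=\emptyset$. For $t=n,\dots,1$, consider $\mathcal A_{t+1}\cup\{m_t\}$. If this family is locally interval, call it $\mathcal A_t$. Otherwise, $t$ is a *conflict*. In this case, obtain $\mathcal A_t$ by discarding every meeting of $\mathcal A_{t+1}$ that has distance at most $3$ from $m_t$ in the intersection graph of $\mathcal A_{t+1}\cup\{m_t\}$. This leaves $m_t$ isolated. In both cases, $\mathcal A_t$ is locally interval and contains $m_t$. For the accounting, let $\mathcal A_0=\emptyset$.

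A join of time $s\ge t$ is *retired at $t$* if it hits a meeting of $\mathcal A_{t+1}$ but none of $\mathcal A_t$. The meetings added later in the scan have indices below $s$, so each join is retired at most once. If $b_t$ is the number of joins retired at $t$, then
$$\sum_{t=0}^n b_t\le3\,\mathrm{OPT}.\tag{1}$$

For each conflict $t$, consider the meetings of $\mathcal A_{t+1}$ that intersect $m_t$ without being contained in it. Choose among them a maximal collection $\mathcal Z_t$ of pairwise disjoint meetings.

**Lemma 14.** *Let $t$ be a conflict. Among the meetings of $\mathcal A_{t+1}$ within distance $2$ of $m_t$ that $\sigma_t$ does not support, at most $b_t$ are pairwise disjoint. Moreover, $b_t\ge1$ and $|\mathcal Z_t|\le3b_t$.*

*Proof.* By Observation 1, each such meeting $g$ is hit by a join of time at least $t$. All meetings of $\mathcal A_{t+1}$ hit by this join intersect $g$, so they are discarded. Thus the join is retired at $t$. Disjoint meetings yield different joins.

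Since $t$ is a conflict, some neighborhood in $\mathcal A_{t+1}\cup\{m_t\}$ is not interval. It contains $m_t$, because $\mathcal A_{t+1}$ is locally interval. One of its members is not supported by $\sigma_t$, and this member has distance at most $2$ from $m_t$. Hence $b_t\ge1$.

A member of $\mathcal Z_t$ that $\sigma_t$ supports contains one of the at most two characters next to the interval $m_t$. Therefore $|\mathcal Z_t|\le b_t+2\le3b_t$. ∎

**Building the Frames.** Compute a frame $H_1$ of $\mathcal A_1$ by Lemma 13(1), starting from the empty family. For $t=1,\dots,n-1$, use the same lemma to compute a frame $H_{t+1}$ of $\mathcal A_{t+1}$ from $H_t$. Call the edges of $H_{t+1}$ that are not in $H_t$ *new*. If $t$ is not a conflict, there are no new edges.

A component of $H_{t+1}$ is *fresh* if $t$ is a conflict and the component intersects $m_t$. It is then *inner* if it lies inside $m_t$, and *outer* otherwise. All components of $H_1$ also count as fresh.

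**Lemma 15.** *Every new edge of $H_{t+1}$ lies in a fresh component. If this component is outer, then both ends of the edge are within distance $6(d-1)$ in $H_{t+1}$ of one member of $\mathcal Z_t$. The frames $H_1,\dots,H_n$ have at most $12\,\mathrm{OPT}$ fresh cycles in total.*

*Proof.* A new edge lies in a meeting that intersects a discarded one, so this meeting has distance at most $4$ from $m_t$. The meetings of $\mathcal A_{t+1}$ are short paths in $H_{t+1}$. Hence both ends of the edge are within distance $4(d-1)$ of one character of $m_t$.

Start at any character of $m_t$ in an outer component. In at most $d-1$ steps, we reach an edge that leaves $m_t$. This edge lies in a meeting of $\mathcal A_{t+1}$, which intersects a member of $\mathcal Z_t$ by maximality. We reach that member in at most $d-1$ further steps. This proves the distance bound. It also shows that there are at most $|\mathcal Z_t|\le3b_t$ outer components.

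By Lemma 13(2), each inner cycle contains a meeting of $\mathcal A_{t+1}$ that $\sigma_t$ does not support. By Lemma 14, there are at most $b_t$ inner cycles. Similarly, each cycle of $H_1$ contains a meeting of $\mathcal A_1$ that $\sigma_1$ does not support, and thus a join retired at $0$. So $H_1$ has at most $b_0$ cycles. Now use (1). ∎

**Opening the Cycles.** We mark one edge of each cycle of $H_t$ as its *hole*, using Belady's rule for paging [22]. A cycle that is not fresh has no new edges, so it is also a cycle of $H_{t-1}$. It keeps its hole unless the hole lies in $m_t$, in which case the hole is *replaced*. To replace a hole, or to choose one for a fresh cycle, take an edge of the cycle whose first occurrence in $m_t,m_{t+1},\dots$ is latest.

Every edge occurs in this sequence, since it lies in a member of $\mathcal A_t$. As $m_t$ induces a path, it does not contain all edges of a cycle, and so it contains no hole. Deleting the holes from $H_t$ therefore gives a linear forest $L_t$ in which $m_t$ induces a path.

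**Lemma 16.** *At most $15\,\mathrm{OPT}$ holes are chosen.*

*Proof.* By Lemma 15, it suffices to show that at most $3\,\mathrm{OPT}$ holes are replaced. Suppose that a hole of a cycle $Y$ is chosen at time $t$ and replaced at time $t'$. Then $Y$ is a cycle of $H_t,\dots,H_{t'}$, and it is not fresh after time $t$.

Let $\mathcal B$ consist of those meetings among $m_t,\dots,m_{t'}$ that intersect $Y$. They lie inside $Y$, and by the choice of the hole they cover all its edges. They also belong to $\mathcal A_t$. Otherwise, one of them would be discarded at a conflict $s$ with $t\le s<t'$, and $Y$ would be fresh in $H_{s+1}$.

By Lemma 13(2), $\sigma_t$ does not support all of $\mathcal B$. By Observation 1, $Y$ contains the characters of a join of time $s$ with $t\le s<t'$. Charge the replacement to this join. The join determines the cycle of $H_s$ that contains it, and hence the hole of that cycle at time $s$. So no join is charged twice. ∎

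**Theorem 5 (restated).** *For every instance of $d$-SBCM, a scaffold with $R\le144\,\mathrm{OPT}$ loads can be computed in polynomial time.*

*Proof.* Start with $F_0=L_1$, and serve each $m_t$ in $L_t$. To pass from $L_t$ to $L_{t+1}$, first evict all edges that are not in $L_{t+1}$. Each missing edge is then new or a former hole. We add the missing edges as follows.

- If $t$ is a conflict, the inner components, without their holes, are paths with at most $d$ characters in total. Load their concatenation and evict the connecting edges. This takes at most one load.
- If $t$ is a conflict, consider for each $g\in\mathcal Z_t$ the characters within distance $6(d-1)$ of $g$ in $H_{t+1}$. In $L_{t+1}$, they induce at most two paths with at most $13(d-1)$ edges in total. These edges can be covered by $14$ loads.
- Load each former hole that is still missing as a path with one edge. Each chosen hole causes at most one such load.

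By Lemma 15, this produces $L_{t+1}$. Every intermediate graph is a subgraph of $L_{t+1}$ with the connecting edges added, so it is a linear forest. By Lemmas 14 and 16 and inequality (1),
$$R\le\sum_{\text{conflicts }t}\bigl(1+14|\mathcal Z_t|\bigr)+15\,\mathrm{OPT}\le43\sum_t b_t+15\,\mathrm{OPT}\le144\,\mathrm{OPT}.$$
The construction needs only polynomially many tests for the interval property and elementary graph operations. ∎

## References

1. van Dijk, T.C., Fink, M., Fischer, N., Lipp, F., Markfelder, P., Ravsky, A., Suri, S., Wolff, A.: Block crossings in storyline visualizations. GD 2016; arXiv:1609.00321. Journal version: J. Graph Algorithms Appl. 21(5), 873–913 (2017)
2. Kostitsyna, I., Nöllenburg, M., Polishchuk, V., Schulz, A., Strash, D.: On minimizing crossings in storyline visualizations. GD 2015
3. Gronemann, M., Jünger, M., Liers, F., Mambelli, F.: Crossing minimization in storyline visualization. GD 2016
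4. Fink, M., Pupyrev, S., Wolff, A.: Ordering metro lines by block crossings. J. Graph Algorithms Appl. 19(1) (2015)
5. van Dijk, T.C., Lipp, F., Markfelder, P., Wolff, A.: Computing storyline visualizations with few block crossings. GD 2017
6. Hegemann, T., Wolff, A.: Storylines with a protagonist. GD 2024
7. Dobler, A., Gupta, S., Kindermann, P., Montecchiani, F., Nöllenburg, M.: On the complexity of extending storylines. arXiv:2603.08340 (2026)
8. Booth, K.S., Lueker, G.S.: Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. J. Comput. Syst. Sci. 13(3) (1976)
9. Bafna, V., Pevzner, P.A.: Sorting by transpositions. SIAM J. Discrete Math. 11(2) (1998)
10. Agarwal, A., Charikar, M., Makarychev, K., Makarychev, Y.: $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. STOC 2005
11. Goemans, M.X., Williamson, D.P.: Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. J. ACM 42(6) (1995)
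12. Leighton, F.T., Moitra, A.: Extensions and limits to vertex sparsification. STOC 2010
13. Englert, M., Gupta, A., Krauthgamer, R., Räcke, H., Talgam-Cohen, I., Talwar, K.: Vertex sparsifiers: new results from old techniques. SIAM J. Comput. 43(4) (2014); arXiv:1006.4586
14. Makarychev, K., Makarychev, Y.: Metric extension operators, vertex sparsifiers and Lipschitz extendability. FOCS 2010
15. Khot, S.: On the power of unique 2-prover 1-round games. STOC 2002
16. Khot, S., Kindler, G., Mossel, E., O'Donnell, R.: Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? SIAM J. Comput. 37(1) (2007)
17. Mossel, E., O'Donnell, R., Oleszkiewicz, K.: Noise stability of functions with low influences: invariance and optimality. Ann. Math. 171(1) (2010)
18. Papadimitriou, C.H., Yannakakis, M.: Optimization, approximation, and complexity classes. J. Comput. Syst. Sci. 43(3) (1991)
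19. OpenAI: Constant-factor hardness of Min-UnCut. Preprint, github.com/openai/math (September 2026)
20. Roberts, F.S.: On the compatibility between a graph and a simple order. J. Combin. Theory Ser. B 11 (1971)
21. Moitra, A.: Approximation algorithms for multicommodity-type problems with guarantees independent of the graph size. FOCS 2009
22. Belady, L.A.: A study of replacement algorithms for a virtual-storage computer. IBM Syst. J. 5(2) (1966)

## Appendix: Open Problems

- Is the best factor for multiplicity $c$ closer to $\sqrt c\,d$ or to $\sqrt c\,d^{3/2}$? The gap comes from Lemma 7, which relabels up to $O(d)$ characters for each load and each optimal block crossing.
- Does SBCM with meetings of unbounded size have a polylogarithmic approximation?
- Can the factor of Theorem 11 be achieved with small constants, or in near-linear time?
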